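\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\hfill UDK 519.1

\

\begin{center}
ON THE NUMBER OF ORIENTATION CLASSES\\
WHICH CERTIFY VERTEX COLORABILITY OF A GRAPH
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\

1. Yu.\,V.\,Matiyasevich [1] showed that colorability of a graph in $k$ colors can be
recognized by counting its orientations. We strengthen the necessary part of his
criterion: in place of one certifying class of orientations we obtain the best possible
number of them, and we do so for a wider range of moduli.

Let $k\ge2$, and let $L=(X,U)$ be a graph with $n$ vertices, $m$ edges and chromatic
number $\chi$. Multiple edges are allowed and loops are not. Fix one orientation of $L$,
and call any orientation \emph{even} or \emph{odd} according to the parity of the number
of edges on which it differs from the fixed one. Put two orientations into the same
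\emph{class} if their out-degrees are congruent modulo $k$ at every vertex. The
\emph{imbalance} of a class is the number of its even members minus the number of its odd
members. For a positive integer $l$, let $N_l$ be the number of classes whose imbalance is
not divisible by $l$.

The criterion of [1] says that a non-zero imbalance implies $k$-colorability, and that
$k$-colorability implies $N_l\ge1$ for every $l>1$ co-prime with $k$. (The proof there
uses only that some prime factor of $l$ does not divide $k$.) Part of this was found
again by N.\,Alon and M.\,Tarsi [2], along with their theorem on list colorings; in [3]
they computed a weighted count of colorings from the same polynomial. H.\,Qi, T.-L.\,Wong
and X.\,Zhu [4] gave a companion criterion with congruences modulo $k-1$. The classes with
non-zero imbalance appear in [5] as \emph{dual colorings}, and it is observed there that
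they often seem to be numerous.

For a connected graph put
\begin{equation*}
w(L)=\chi!\,2^{\,n-\chi},
\end{equation*}
and in general let $w(L)$ be the product of these numbers over the components. Our main
result is the following form of the criterion; its sufficient part is that of [1].

\

\textbf{I.} For the graph $L$ to be $k$-colorable, it is
\begin{itemize}
\item SUFFICIENT that one class have non-zero imbalance;
\item NECESSARY that $N_l\ge w(L)$ for every $l$ such that
\begin{equation}
l^{\,k-1}\ \text{ does not divide }\ k^{m}.\label{hyp}
\end{equation}
\end{itemize}

Condition \eqref{hyp} holds for every $l$ having a prime factor that does not divide $k$,
and also for every $l>k^{m/(k-1)}$. The bound is attained for all $k$, $n$ and $\chi$ for
which a connected $k$-colorable graph exists, and the extremal graphs can be described.

\

\textbf{II.} If a $k$-colorable graph $L$ is obtained from a complete graph by repeatedly
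attaching pendant vertices, then $N_l=w(L)$ for all $l>1$. If $k\ge3$ and some prime
factor of $l$ does not divide $k$, then $N_l>w(L)$ for every other connected
$k$-colorable graph without multiple edges.

\

For $\chi\ge4$ the same graphs have the \emph{largest} number of colorings among connected
graphs with given $n$ and $\chi$. This was conjectured by I.\,Tomescu and proved in [6]
for $k=\chi$ and in [7] in general. Thus I and II are a counterpart of that theorem for
dual colorings; our proofs do not depend on it.

For graphs with few colorings more can be said. Let $P$ be the number of colorings of $L$
in $k$ colors, and call $L$ \emph{uniquely colorable} if $\chi=k$ and $P=k!$. It is stated
in [1], without proof, that such a graph has at least $k^{n-k}$ classes with non-zero
imbalance. The uncertainty principle of D.\,Donoho and P.\,Stark [8], in its version for
finite fields (see [9]), gives $N_l\ge k^n/P$ for $l>1$ co-prime with $k$; for a uniquely
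colorable graph this is $k^n/k!$. The exact minimum is larger by the factor $(k!)^2/k^k$.

\

\textbf{III.} Let $L$ be $k$-colorable, and let some $r$ of its vertices have pairwise
different colors in every coloring in $k$ colors. Then under condition \eqref{hyp}
\begin{equation*}
N_l\cdot P\ \ge\ r!\,\frac{k!}{(k-r)!}\,k^{\,n-r}.
\end{equation*}
In particular, $N_l\ge k!\,k^{n-k}$ for a uniquely colorable graph. Both bounds are
attained, for all $r\le\min(k,n)$ and for all $n\ge k$ respectively.

\

Now let $\gamma_k(L)$ be the greatest common divisor of all the imbalances, so that $N_l=0$
exactly when $l$ divides $\gamma_k(L)$. Let $\nu_p(a)$ be the exponent of the prime $p$ in
$a$, with $\nu_p(0)=\infty$. The next statement shows that a restriction like \eqref{hyp}
is needed, and tells what the criterion detects when $l$ is a prime divisor of $k$.

\

\textbf{IV.} (a) If $L$ is connected and $k$-colorable, then
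\begin{equation*}
\gamma_k(L)^{k-1}\ \text{ divides }\ k^{\,m-n+\chi-\binom{\chi}{2}}.
\end{equation*}
For every $t\ge0$ there is a graph with $n=\chi=k$ and $\gamma_k(L)=k^t$ for which these
two numbers are equal. Every power of $k$ also divides $\gamma_k(L)$ for some
$k$-colorable graph without multiple edges.

(b) Let $k=qb$, where $q>1$ is a power of a prime $p$ and $p\nmid b$. Then for every $L$
\begin{equation*}
\nu_p(\gamma_k(L))=\min\ \sum_{j=1}^{b}\nu_p(\gamma_q(L_j)),
\end{equation*}
where the minimum is over all partitions of $X$ into $b$ possibly empty sets, and
$L_1,\dots,L_b$ are the induced subgraphs. Moreover, $N_p>0$ if and only if there is a
partition in which every $L_j$ has an out-degree function, with all values less than $q$,
for which the numbers of even and of odd orientations differ modulo $p$.

\

The last requirement on $L_j$ is the condition of Alon and Tarsi [2] read modulo $p$. For
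odd $k$ it is shown in [1] that a class of odd cardinality exists exactly when the graph
is $k$-colorable. From (b) we will deduce that for $k\equiv2\pmod4$ such a class exists
exactly when $X$ can be split into $k/2$ sets inducing forests.

For a given graph only finitely many $l$ violate \eqref{hyp}. In several cases the bounds
hold for these too, unless there is no certifying class at all.

\

\textbf{V.} Let $L$ be connected, and let $l$ be any number with $N_l>0$. If $k$ is prime,
or if $L$ contains a complete graph on $\chi$ vertices, then $N_l\ge w(L)$. If $L$ is
uniquely colorable, then $N_l\ge k!\,k^{n-k}$.

\

We have not been able to decide whether $N_l>0$ implies $N_l\ge w(L)$ in all the remaining
cases, nor whether $r$ can always be replaced by $\chi$ in III.

\vspace{3mm}
2. Let us translate the problem into the language of polynomials. Attach a variable $x_v$
to every vertex $v$. A polynomial with integer coefficients is \emph{reduced} if its degree
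in each variable is less than $k$. To \emph{reduce} a polynomial means to replace all the
exponents by their residues modulo $k$. Let
\begin{equation*}
M_L=\prod_{\overrightarrow{uv}}(x_u-x_v),
\end{equation*}
the product being over the edges of the fixed orientation, and let $F$ be the reduction of
$M_L$. Choosing a summand in each factor amounts to choosing the initial vertex of each
edge. So, as in [1], the imbalance of the class with out-degrees $(s_v)$ is the
coefficient of $\prod x_v^{s_v}$ in $F$, and $N_l$ is the number of coefficients of $F$ not
divisible by $l$.

In place of the finite fields of [1] we use the ring $O=\mathbb Z[\omega]$, where
$\omega=e^{2\pi i/k}$. The colors are the residues $0,\dots,k-1$ modulo $k$. An
\emph{assignment} $c$ gives each vertex $v$ a color $c_v$; it is a \emph{coloring} if
adjacent vertices get different colors. We write $A(c)$ for the value of a polynomial $A$
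at $x_v=\omega^{c_v}$. Reduction does not change these values, and the coefficient of
$\prod x_v^{s_v}$ in a reduced polynomial $A$ equals
\begin{equation}
k^{-n}\sum_c A(c)\,\omega^{-\sum_v s_vc_v}.\label{inv}
\end{equation}
In particular, a reduced polynomial vanishing at all assignments is zero. Since
$F(c)\ne0$ exactly when $c$ is a coloring, this gives the sufficiency in I.

We need two observations. The first is the argument behind the
Bose--Chaudhuri--Hocquenghem bound for cyclic codes. It involves no division, and so it
works modulo any $l$.

\medskip
(A) \emph{Let $u_j\equiv\sum_{s\in E}b_s\omega^{sj}\pmod{lO}$ for all integers $j$, where
$b_s\in O$. If $|E|$ consecutive terms $u_j$ lie in $lO$, then all the terms do.}

\medskip
Indeed, modulo $lO$ the sequence is periodic and satisfies the linear recurrence with the
monic characteristic polynomial $\prod_{s\in E}(T-\omega^s)$.

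\medskip
(B) \emph{Take two lists, of lengths $m$ and $m'$, of pairs $(i,j)$ of different colors.
For a permutation $\sigma$ of the colors, let $a_\sigma$ be the product of the differences
$\omega^{\sigma(i)}-\omega^{\sigma(j)}$ over the first list divided by the same product
over the second. If $d$ is a positive integer and $a_\sigma\in dO$ for all $\sigma$, then
$k^{m-m'}/d^{k-1}$ is an integer.}

\medskip
To see this, differentiate $T^k-1$ to get
\begin{equation}
\prod_{j:\,j\ne i}(\omega^i-\omega^j)=k\omega^{-i}.\label{der}
\end{equation}
Hence the product of $\omega^i-\omega^j$ over all ordered pairs of different colors is
$\pm k^k$, and the product of all the $a_\sigma$ is $\pm k^{(m-m')D}$, where $D=k(k-2)!$.
This product lies in $d^{k!}O$, and $k!=(k-1)D$. So the $D$-th power of the rational number
$k^{m-m'}/d^{k-1}$ is an algebraic integer, and (B) follows.

Apply (B) with $m'=0$ to the values of $F$ at all the renamings of one coloring. We see
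that \emph{if $L$ is $k$-colorable and \eqref{hyp} holds, then $F(c)\notin lO$ for some
coloring $c$}. If a prime factor of $l$ does not divide $k$, this is so for \emph{every}
coloring, because by \eqref{der} the value $F(c)$ divides $k^m$ in $O$.

\vspace{3mm}
3. We now prove the necessity in I. Call a reduced polynomial $A$ \emph{admissible for $L$}
if it vanishes at every assignment which is not a coloring, and \emph{visible} if
$A(c)\notin lO$ for some $c$. By the end of Section 2 it is enough to prove the following.

\medskip
(C) \emph{A visible polynomial admissible for $L$ has at least $w(L)$ coefficients not
divisible by $l$.}

\medskip
We apply (A) to one variable at a time, as is done in P.\,Camion's bound for abelian codes
[10], and we pass to critical graphs as in [6,\,7]. Use induction on $n$, the case $n=0$
being clear. For a vertex $v$ write
\begin{equation*}
A=\sum_{s=0}^{k-1}A_{v,s}\,x_v^s .
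\end{equation*}
Every $A_{v,s}$ is admissible for $L-v$: at an assignment which is not a coloring of $L-v$,
the resulting polynomial in $x_v$ has $k$ roots. Let $E_v$ be the set of those $s$ for
which $A_{v,s}$ is visible. It is not empty, and by induction $A$ has at least
\begin{equation}
|E_v|\cdot w(L-v)\label{step}
\end{equation}
coefficients not divisible by $l$. Further,
\begin{equation*}
A(c)\equiv\sum_{s\in E_v}A_{v,s}(c)\,\omega^{sc_v}\pmod{lO}.
\end{equation*}
So by (A), if the colors of the other vertices are fixed and $A(c)\in lO$ for $|E_v|$
consecutive colors of $v$, then $A(c)\in lO$ for all colors of $v$. This has two
consequences.

\medskip
(i) \emph{If $v$ has a neighbor, then $|E_v|\ge2$.} Indeed, $A$ vanishes when $v$ gets the
color of its neighbor, so $|E_v|=1$ would put all the values of $A$ in $lO$.

\medskip
(ii) \emph{A component $C$ of chromatic number $h\ge2$ has a vertex $v$ with $|E_v|\ge h$.}
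Note that $h\le k$, because $A$ has a non-zero value. We have $A(c)=0$ whenever all the
vertices of $C$ have colors among $0,\dots,h-2$. If $|E_v|\le h-1$ throughout $C$, we can
drop this restriction on the colors at one vertex after another, and the values remain in
$lO$. Then $A$ is not visible.

\medskip
Now take a component $C$, of chromatic number $h$. If it is a single vertex $v$, then
$w(L)=w(L-v)$ and \eqref{step} suffices. If $C-v$ is connected and has chromatic number $h$
for some $v$, then $w(L)=2w(L-v)$, and we use (i).

In the remaining case every proper induced subgraph of $C$ has chromatic number less than
$h$. For otherwise there is a connected one of chromatic number $h$, and a vertex at the
greatest distance from it falls under the previous case. The chromatic number of a graph
is attained on one of its blocks, so $C$ has no cut vertex. Thus for \emph{every} $v$ in
$C$ the graph $C-v$ is connected and has chromatic number $h-1$. Hence
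$w(L)=h\,w(L-v)$, and we use (ii). This proves (C), and with it I.

\vspace{3mm}
4. Let us prove III. Let $B$ be the given set of $r$ vertices, and let $c$ be a coloring
with $F(c)\notin lO$. By symmetry, the number of colorings which agree with $c$ on $B$ is
$t=P\,(k-r)!/k!$. Write
\begin{equation}
F=\sum_\alpha F_\alpha\,x^\alpha,\label{split}
\end{equation}
where $x^\alpha$ runs over the reduced monomials in the variables outside $B$. By
\eqref{inv} applied to these variables, each $F_\alpha$ is admissible for the complete
graph on $B$. Let $E$ be the set of those $\alpha$ for which $F_\alpha(c)\notin lO$. By (C)
we have $N_l\ge r!\,|E|$, so it remains to show that $t\,|E|\ge k^{n-r}$.

This is the uncertainty principle over the ring $R=O/lO$. We adapt the proof by translates
due to D.\,Goldstein, R.\,Guralnick and I.\,M.\,Isaacs (see [11, Proposition 3.1]). Keep
the colors on $B$ fixed and let the other colors form a variable vector $y$. The values of
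$F$ give a function
\begin{equation*}
\varphi:(\mathbb Z/k)^{n-r}\to R,\qquad
\varphi(y)=\sum_{\alpha\in E}F_\alpha(c)\,\omega^{\alpha\cdot y},
\end{equation*}
which is non-zero at one point at least and at $t$ points at most. The $R$-module $W$
generated by the functions $\omega^{\alpha\cdot y}$, $\alpha\in E$, is invariant under
translations. Being a proper quotient of a Dedekind domain, $R$ is a principal ideal ring,
so every submodule of $W$ can be generated by $|E|$ elements. The finite module $R\varphi$
contains a simple submodule $R\psi$, whose annihilator is a maximal ideal $\mathfrak p$.
The translates of $\psi$ therefore span a vector space over $R/\mathfrak p$ of dimension at
most $|E|$. Choose a basis consisting of translates. At every point some translate is
non-zero, hence so is some member of the basis. Each member is non-zero at no more than
$t$ points, and thus $t\,|E|\ge k^{n-r}$.

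For a uniquely colorable graph take for $B$ one vertex of each color.

The general bound is attained by the complete graph on $r$ vertices together with $n-r$
isolated vertices. For the second bound, join each of $n-k+1$ independent vertices
$k,\dots,n$ to all the vertices of a complete graph on $1,\dots,k-1$. This graph is
uniquely colorable. Let $\Delta=\prod_{i<j\le k}(x_i-x_j)$. If $x_1,\dots,x_k$ are distinct
$k$-th roots of unity, then $\prod_{i<k}(T-x_i)=(T^k-x_k^k)/(T-x_k)$. So at all assignments
$M_L$ has the same values as
\begin{equation*}
\pm\Delta\prod_{v>k}\ \sum_{s=0}^{k-1}x_v^{s}x_k^{k-1-s}.
\end{equation*}
The reduction of this polynomial has exactly $k!\,k^{n-k}$ terms, all with coefficients
$\pm1$.

\vspace{3mm}
5. For II and IV(a) we color the vertices one after another. Let $L$ be connected and
$k$-colorable. We consider only orderings $v_1,\dots,v_n$ in which each vertex except the
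first has an earlier neighbor. Given a coloring $c$, call a color \emph{forbidden at $v_i$}
if no coloring agreeing with $c$ on $v_1,\dots,v_{i-1}$ gives this color to $v_i$. Call
$v_i$ \emph{new} if its color does not occur earlier, and \emph{old} otherwise. Call $c$
\emph{thrifty} if at each new vertex all the colors used earlier are forbidden.

We obtain the thrifty colorings by giving each vertex in turn a color which is not
forbidden, taking an already used one whenever possible; this process never gets stuck. In
a thrifty coloring at least $j-1$ colors are forbidden at the $j$-th new vertex, and at
least one is forbidden at each old vertex.

Let $\rho_i$ be the length of the longest run of consecutive colors forbidden at $v_i$. If
$F(c)\notin lO$, then
\begin{equation}
N_l\ge\prod_{i=1}^n(1+\rho_i).\label{run}
\end{equation}
Indeed, regard $F$ as a polynomial in the variables of $v_{i+1},\dots,v_n$, and let $a_i$ be
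the number of its coefficients whose value at $c$ is not in $lO$. Then $a_n=1$ and
$a_0=N_l$. By \eqref{inv} each of these coefficients vanishes when the color of $v_i$ is
replaced by a forbidden one. Expanding it in powers of $x_{v_i}$ and using (A), we get
$a_{i-1}\ge(1+\rho_i)a_i$, which proves \eqref{run}.

We now prove II. For a complete graph on $\chi\le k$ vertices, $M_L$ is a Vandermonde
determinant, which is reduced and has $\chi!$ terms with coefficients $\pm1$. Attaching a
pendant vertex $v$ multiplies $M_L$ by $\pm(x_v-x_u)$, and so it doubles both $N_l$ and
$w(L)$. This gives the first assertion.

For the second we may delete pendant vertices. So let $k\ge3$, let a prime factor of $l$
not divide $k$, and let $L$ be a connected $k$-colorable graph without multiple edges, with
all degrees at least $2$ and with $N_l=w(L)$. We must show that $L$ is complete. First we
establish the following.

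\medskip
(D) \emph{For every ordering, each thrifty coloring uses exactly $\chi$ colors and has
exactly one forbidden color at each old vertex.}

\medskip
List the $r$ used colors in the order of their first appearance, and then the unused ones.
Arrange them in a row by appending each in turn at the left or at the right end, and rename
them $0,\dots,k-1$ along the row. Every initial part of the list becomes a run. So
\eqref{run} gives $N_l\ge r!\,2^{n-r}$, whence $r=\chi$. Any two given colors can be made
consecutive: append both at the right, and those listed between them at the left. If two
colors were forbidden at an old vertex, one factor $2$ could therefore be replaced by $3$,
which is impossible. This proves (D).

No two vertices have equal colors in all colorings, since $k-1\ge2$ colors would be
forbidden at the later one, and it would be old. Hence for each $v$ there is a coloring in
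which two neighbors of $v$ have colors $0$ and $1$. By (A) we get $|E_v|\ge3$ for the
polynomial $F$. By \eqref{step}, no graph $L-v$ is both connected and of chromatic number
$\chi$. As in Section 3, all proper induced subgraphs then have smaller chromatic number.
It follows that $\chi\ge3$ and that all degrees are at least $\chi-1$.

If $\chi=3$, then $L$ is an odd cycle. Each of its $2^n-2$ acyclic orientations forms a class
by itself. So $2^n-2\le6\cdot2^{n-3}$, and $n=3$.

Let $\chi\ge4$. Always choosing the least color which is not forbidden produces a thrifty
coloring, because the unused colors are interchangeable. By (D) it gives the color $0$ or
$1$ to every old vertex, so each of the colors $2,\dots,\chi-1$ is used once. In a coloring
with $\chi$ colors each color has a vertex adjacent to vertices of all the other colors,
for otherwise that color could be eliminated. Such vertices for the colors
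$0,2,\dots,\chi-1$ form a complete subgraph $K$ on $\chi-1$ vertices.

Take a new ordering, beginning with $K$. Since $L$ cannot be colored greedily in $\chi-1$
colors, some vertex $z\notin K$ has at least $\chi-1\ge3$ earlier neighbors. Suppose that
another vertex $z'\notin K$ has two earlier neighbors $u$, $u'$, with $u$ preceding $u'$.
Choose earlier neighbors $y$, $y'$ of $z$, with $y$ preceding $y'$ and $y'\ne u'$. We can
build a thrifty coloring with $c_{u'}\ne c_u$ and $c_{y'}\ne c_y$. Indeed, if $u'$ has to be
new, its requirement holds automatically. If not, then $u'\notin K$, at least three colors
are already in use, and by (D) only one is forbidden, so $c_u$ can be avoided. The same
applies to $y'$. Now two colors are forbidden at each of $z$ and $z'$, so by (D) both are
new. This makes at least $\chi+1$ colors, contrary to (D).

Thus each vertex outside $K$, other than $z$, has just one earlier neighbor. All degrees are
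at least $3$, so $z$ is the last vertex. The vertex just before it lies in $K$, since
otherwise its degree would be at most $2$. Hence $n=\chi$ and $L$ is complete. Statement II
is proved.

\vspace{3mm}
6. Let us prove IV(a). Put $\gamma=\gamma_k(L)$, take an ordering and a thrifty coloring $c$
with $r$ colors, and let $\Phi_v$ be the set of colors forbidden at $v$. Then
\begin{equation*}
m'=\sum_v|\Phi_v|\ \ge\ \binom r2+n-r\ \ge\ \binom\chi2+n-\chi .
\end{equation*}
In each variable $x_v$ take the divided difference of $F$ with the nodes $\omega^j$,
$j\in\Phi_v\cup\{c_v\}$. A divided difference of a power of $x$ is a polynomial in the
nodes with integer coefficients, so the result lies in $\gamma O$. It is also given by
Lagrange's formula as a sum over the grid of nodes, and only one term of this sum is
non-zero (a device familiar from the Combinatorial Nullstellensatz, see [12]). Indeed, any
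point of the grid other than $c$ has a forbidden color at the first vertex where it differs
from $c$. Thus
\begin{equation*}
\frac{F(c)}{\prod_v\prod_{j\in\Phi_v}(\omega^{c_v}-\omega^j)}\in\gamma O .
\end{equation*}
The same holds after any renaming of the colors. By (B), $\gamma^{k-1}$ divides $k^{m-m'}$,
which proves the divisibility.

For equality, take the complete graph on $1,\dots,k$ and give multiplicity $t+1$ to each edge
at the vertex $k$. Then $m=\binom k2+t(k-1)$. By \eqref{der}, $F$ is the reduction of
$\pm k^tx_k^{(k-1)t}\Delta$, and so $\gamma=k^t$. Next take the complete $k$-partite graph
with parts of size $2a$. At every coloring $F$ has the value $\pm k^{2ka^2}$, since
$\Delta^2=\pm k^k$ at distinct $k$-th roots of unity. By \eqref{inv}, $\gamma$ is divisible
by $k^{2ka(a-1)}$, and $a$ is arbitrary.

To prove (b), adjoin a primitive $b$-th root of unity $\eta$ to the $p$-adic integers. We
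get a discrete valuation ring $Z$ with the maximal ideal $pZ$, in which the differences of
distinct powers of $\eta$ are units. The factors of
\begin{equation*}
x^k-1=\prod_{j=1}^b(x^q-\eta^{jq})
\end{equation*}
are pairwise comaximal. So $Z[x_v:v\in X]/(x_v^k-1)$ is a direct product of rings indexed by
the maps $\pi:X\to\{1,\dots,b\}$. The substitution $x_v=\eta^{\pi(v)}z_v$ identifies each
factor with
\begin{equation*}
\Lambda=Z[z_v:v\in X]/(z_v^q-1).
\end{equation*}
This is a local ring, and its maximal ideal is generated by $p$ and the elements $z_v-1$.
Hence $x_u-x_v$ becomes a unit if $\pi(u)\ne\pi(v)$, and a unit times $z_u-z_v$ otherwise.
So $M_L$ becomes a unit times $\prod_jM_{L_j}(z)$, where $L_j$ is induced by $\pi^{-1}(j)$.

These polynomials involve disjoint sets of variables. Therefore the exponent of the highest
power of $p$ dividing their product in $\Lambda$ is $\sum_j\nu_p(\gamma_q(L_j))$. An element
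of a direct product is divisible by a power of $p$ exactly when all its components are,
and the formula follows.

Modulo $p$ we have $z^q-1=(z-1)^q$, and $M_{L_j}$ does not change when $1$ is added to all
the variables. So $p\nmid\gamma_q(L_j)$ exactly when $M_{L_j}$ has a monomial with all
exponents less than $q$ and with a coefficient not divisible by $p$. This is the last
assertion of (b).

Finally, let $q=2$. A connected bipartite graph has two colorings in two colors, at which
$F$ equals $\pm2^m$, and \eqref{inv} gives $\gamma_2=2^{m-n+1}$. For a non-bipartite graph
$\gamma_2=0$. Since $\gamma_2$ is multiplicative over components, it is odd exactly for
forests. The cardinality of a class has the same parity as its imbalance, so we obtain the
assertion about $k\equiv2\pmod4$ made in Section 1.

\vspace{3mm}
7. It remains to prove V. Here all the values of $F$ may lie in $lO$, and we have to work
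with the coefficients themselves. Let $A$ be admissible and $A\not\equiv0\pmod l$. Let $S_v$
be the set of those $s$ for which $A_{v,s}\not\equiv0\pmod l$.

If $v$ has a neighbor $u$, then $|S_v|\ge2$. For suppose that $A\equiv A_{v,s}x_v^s\pmod l$.
Substituting $x_u$ for $x_v$ and reducing turns $A$ into zero, whereas it only permutes the
coefficients of $A_{v,s}$. This is a contradiction. So (i) of Section 3 holds for the sets
$S_v$.

\emph{Let $k$ be prime.} Put $\gamma=\gamma_k(L)$. Since $N_l>0$, there is a prime $p$ with
$\nu_p(l)>\nu_p(\gamma)$. If $p\ne k$, statement I applies. If $p=k$, it is enough to find
$w(L)$ coefficients of $F/\gamma$ not divisible by $p$. The induction of Section 3 provides
them, once (ii) is proved for the sets $S_v$ taken modulo $p$.

Suppose, then, that $|S_v|\le d$ throughout a component $C$ of chromatic number $d+1$, where
$1\le d<p$. Divide $A$ by the monic polynomials $\prod_{j=0}^{d-1}(x_v-\omega^j)$, $v\in C$.
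The remainder has degree less than $d$ in these variables and less than $k$ in the others,
and it vanishes whenever $C$ receives colors among $0,\dots,d-1$. So the remainder is zero.
Apply the homomorphism $O\to\mathbb Z/p$ which sends $\omega$ to $1$. We find that modulo
$p$ the polynomial $A$ lies in the ideal generated by the $(x_v-1)^d$, $v\in C$.

On the other hand, the monomials $x_v^s$, $s\in S_v$, are linearly independent over
$\mathbb Z/p$ modulo $(x_v-1)^d$. This known fact (see [11, Section 4]) holds because the
matrix of the numbers $\binom sj$, $s\in S_v$, $0\le j<|S_v|$, is equivalent to a
Vandermonde matrix with distinct nodes. A tensor product of injective linear maps is
injective, so $A\equiv0\pmod p$. This contradiction proves (ii).

\emph{Now let $k$ be arbitrary.} We use the following substitute for (C).

\medskip
(E) \emph{If $A$ is admissible for the complete graph on $r$ vertices and
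$A\not\equiv0\pmod l$, then at least $r!$ coefficients of $A$ are not divisible by $l$.}

\medskip
By induction it is enough to find $v$ with $|S_v|\ge r$. Note that $r\le k$, since $A\ne0$.
If $x_1,\dots,x_r$ are distinct $k$-th roots of unity, then $(1-T^k)/\prod_v(1-x_vT)$ is a
polynomial in $T$ of degree $k-r$ with the leading coefficient
$(-1)^{r-1}/(x_1\cdots x_r)$. Computing the same coefficient from the power series, we find
that
\begin{equation*}
H=\sum_{\substack{a_1,\dots,a_r\ge1\\ a_1+\dots+a_r=k}}x_1^{a_1}\cdots x_r^{a_r}
\end{equation*}
has the value $(-1)^{r-1}$ at every coloring. Hence the reduction of $HA$ is $\pm A$.

Let $S\subset(\mathbb Z/k)^r$ be the set of exponent vectors of the terms of $A$ not divisible
by $l$. By what was just shown, from each $s\in S$ we can step to some $s-a\in S$, where
all $a_v\ge1$ and $\sum a_v=k$. Since $S$ is finite, there is a closed walk of $t\ge1$ such
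steps. Along it the $v$-th coordinate, lifted to the integers, decreases by $kt_v$ for some
positive integer $t_v$, and $\sum t_v=t$. This coordinate takes $t$ different values within
a block of $kt_v$ consecutive integers, and all these values have residues in $S_v$.
Therefore $t\le t_v|S_v|$. Choosing $v$ with $t_v\le t/r$ proves (E).

If $L$ contains a complete subgraph on $\chi$ vertices, delete the other vertices in the
order of decreasing distance from it. Each has a neighbor at the time of its deletion and
so contributes a factor $2$. Together with (E) this gives $N_l\ge\chi!\,2^{n-\chi}$.

Let $L$ be uniquely colorable. If $u$ and $v$ have the same color, then the reduction of
$(x_u-x_v)F$ is zero. So a coefficient of $F$ depends only on the $k$ sums, modulo $k$, of
the exponents over the color classes. Take for $B$ in \eqref{split} one vertex of each color.
Then all the $k^{n-k}$ polynomials $F_\alpha$ have the same coefficients up to order. Since
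$N_l>0$, statement (E) applies to each of them, and $N_l\ge k!\,k^{n-k}$. Statement V is
proved.

\begin{center}
References
\end{center}

1. Matiyasevich Yu.V. A criterion for vertex colorability of a graph stated in terms of edge
orientations (in Russian). \emph{Diskretnyi Analiz}, 1974, issue 26, pp.\,65--71; English
translation: arXiv:0712.1884.

2. Alon N., Tarsi M. Colorings and orientations of graphs. \emph{Combinatorica}, 1992, 12:2,
pp.\,125--134.

3. Alon N., Tarsi M. A note on graph colorings and graph polynomials. \emph{J. Combin. Theory
Ser. B}, 1997, 70, pp.\,197--201.

4. Qi H., Wong T.-L., Zhu X. Chromatic number and orientations of graphs and signed graphs.
\emph{Taiwanese J. Math.}, 2019, 23:4, pp.\,767--776.

5. De Loera J.A., Lee J., Margulies S., Onn S. Expressing combinatorial optimization problems
by systems of polynomial equations and the Nullstellensatz. 2007, arXiv:0706.0578.

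6. Fox J., He X., Manners F. A proof of Tomescu's graph coloring conjecture. \emph{J. Combin.
Theory Ser. B}, 2019, 136, pp.\,204--221.

7. Sun S., Wang Y., Zeng J. A proof of Tomescu's generalized coloring conjecture. 2026,
arXiv:2612.11866.

8. Donoho D.L., Stark P.B. Uncertainty principles and signal recovery. \emph{SIAM J. Appl.
Math.}, 1989, 49, pp.\,906--931.

9. Feng T., Hollmann H.D.L., Xiang Q. The shift bound for abelian codes and generalizations
of the Donoho--Stark uncertainty principle. 2018, arXiv:1804.00367.

10. Camion P. \emph{Abelian codes}. MRC Technical Summary Report 1059. Madison, University of
Wisconsin, 1970.

11. Evra S., Kowalski E., Lubotzky A. Good cyclic codes and the uncertainty principle. 2017,
arXiv:1703.01080.

12. Karasev R.N., Petrov F.V. Partitions of nonzero elements of a finite field into pairs.
\emph{Israel J. Math.}, 2012, 192, pp.\,143--156.

\end{document}
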